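\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Qbar{\overline{\QQ}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\fD{{\mathfrak D}}
\def\hh{\hat h}
\def\mm{{\mathsf m}}
\def\MM{{\mathsf M}}
\def\Dir{{\rm Dir}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Small points on elliptic curves]
{Harmonic Analysis on the Tate Circle and Small Points on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound with exponent $3/2$ in Lehmer's problem for elliptic
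curves with non-integral $j$-invariant. The bound is uniform in the curve and
in the number field.
\end{abstract}

\maketitle

\section{Introduction}

At a place where its $j$-invariant has a pole, an elliptic curve retracts onto
a circle. This circle is a metrized graph, and its Arakelov-Green's function is
the main term of the N\'eron local height. Hindry and Silverman \cite{HS} used
the Fourier expansion of this Green's function to bound canonical heights from
below. Their lemma on discriminant sums is one of the results which Baker and
Rumely \cite{BR} extended to all metrized graphs. The conjecture on the tau
constant posed in \cite{BR} has since been proved by Wang \cite{Wa}. Here we
return to the arithmetic question behind the discriminant sums: how small can
the canonical height of a non-torsion point be?

For a point $P$ of degree $D$ on a fixed curve, the elliptic Lehmer conjecture
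predicts that $\hh(P)\ge c/D$. Discriminant sums show that the conjugates of a
small point are well distributed on the circle, but only up to an error coming
from the diagonal terms. That error is of size about $1/D$, so it hides what
happens when $\hh(P)$ is smaller. We get past it by working on many isogenous
curves at once.

\subsection{The main theorem}

Let $K$ be a number field of degree $D$, and let $E/K$ be an elliptic curve
whose invariant $j$ is not an algebraic integer. For a place $w$ of $K$ put
$n_w=[K_w:\QQ_w]/D$, and let $|\ |_w$ extend the usual absolute value of
$\QQ_w$. Let $h(j)$ be the absolute logarithmic Weil height, and put
\[
h=\max(1,h(j)),\quad \ell=\sum_{w\nmid\infty}n_w\log^+|j|_w,\quad
\rho=\frac h\ell,\quad \cL=\log(3Dh).
\]
Thus $(\log 2)/D\le \ell\le h$. The numbers $h$, $\ell$, $\rho$ do not change
when $K$ is enlarged.

\begin{theorem}\label{Main}
There is an absolute constant $c>0$ such that, for all $K$ and $E$ as above and
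every non-torsion point $P\in E(K)$,
\[
\hh(P)\ \ge\ \frac{c}{D^{3/2}\,h^{1/2}\,\rho^{7}\,\cL^{59}}\ .
\]
\end{theorem}

\begin{corollary}\label{Fixed}
Let $E$ be an elliptic curve with non-integral $j$-invariant over an arbitrary
number field $K$. There is a constant $c(E/K)>0$ such that every non-torsion
point $P\in E(\overline K)$ of degree $d$ over $K$ satisfies
\[
\hh(P)\ \ge\ c(E/K)\,d^{-3/2}(\log 2d)^{-59}.
\]
\end{corollary}

These results do not reach the conjectured exponent $1$. They are compared with
earlier bounds in \S\ref{Related}. We have not tried to optimize the powers of
$\rho$ and $\cL$.

\subsection{Positions on the circle}

Let $w$ be a finite place with $|j|_w>1$. Over an extension of $K_w$ of degree
at most $2$, $E$ is a Tate curve $\mathbb G_m/q^{\ZZ}$. One of the points
$\pm P$ is represented by a parameter $u$ with $|u|_w=|q|_w^{\alpha}$ and
$0\le\alpha\le\frac12$. We call $\alpha=\alpha_w(P)$ the {\it position} of $P$
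at $w$. A simple count shows that there are at most $5(D\ell)^{2/3}$ different
positions, and Theorem~\ref{Main} will follow from the next result.

\begin{theorem}\label{Positions}
Let $P\in E(K)$ be non-torsion, and suppose that the $D$ conjugates of the pair
$(E,P)$ are pairwise non-isomorphic over $\Qbar$. If the positions of $P$ take
at most $J$ values, where $(D\ell)^{1/2}\le J\le 5Dh$, then
\[
\hh(P)\ \gg\ \frac{h\,(D\ell)^{1/2}}{J^{3}\rho^{8}\cL^{59}}\ .
\]
\end{theorem}

Here and below, the constants implied by $\ll$, $\gg$ and $O(\ )$ are absolute.

\subsection{Profiles and the Dirichlet norm}

A weighted homogeneous polynomial $G(x,a,b)$ defines a divisor on the universal
curve $y^2=x^3+ax+b$. In \S\ref{Forms} we attach to $G$ a function $f_G$ on the
circle, its {\it profile}, which records the size of $G$ near $j=\infty$. The
Dirichlet inner product of two profiles is the correction term in B\'ezout's
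inequality.

In \S\ref{Generic} we intersect an irreducible non-torsion divisor with its
pullback under $2$-isogenies. This bounds the Dirichlet norm of its profile
with no diagonal error term. We deduce a Lehmer bound, up to logarithms, for
the generic elliptic curve over $\QQ(j)$.

\subsection{The auxiliary function}

In \S\ref{Aux} we construct a polynomial $F$ in
$x(P),x(2P),\ldots,x(2^{m-1}P)$, with integer coefficients and with $2^m$
roughly equal to $J$. It is small on {\it every} Tate curve at the prescribed
positions.

Among the $p+1$ isogenies of prime degree $p$ from a Tate curve, one preserves
positions and multiplies $\log|j|$ by $p$. So, on average, $F$ is as small at
the image of $P$ under a $p$-isogeny as it is at $P$. If $\hh(P)$ is small, the
product formula then makes $F$ vanish to high order at about $DX^2$ such
images, with $p\le X$. In \S\ref{Zero} we use the bound for the generic curve
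to show that $F$ has at most about $J^2/\ell$ such zeros. The two counts are
compared in \S\ref{Proof}.

\subsection{Related Work}\label{Related}

For a fixed curve, and ignoring logarithms, Masser \cite{Ma} obtained the
exponent $3$ in general. Hindry and Silverman \cite{HS} obtained the exponent
$2$ for non-integral $j$, and Laurent \cite{La} the exponent $1$ for curves
with complex multiplication. The work closest to Theorem~\ref{Main} is that of
David \cite{Da}. He used transcendence methods at the multiplicative places to
prove bounds which are uniform in the curve, and reached the exponent $15/8$;
see \cite{Da} for the precise hypotheses.

Recently Mello \cite{Me} proved that $\hh(P)\ge d^{-1-o(1)}$ on a fixed curve
having a prime of supersingular reduction. By Elkies \cite{El}, this covers
every curve for which $\QQ(j)$ has a real place. When it applies, Mello's bound
is stronger than Corollary~\ref{Fixed}. As far as we know, however, the
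existence of a supersingular prime is open over a general number field, and no
unconditional bound polynomial in $h$ is available for the least one.
Theorem~\ref{Main} needs no such prime, and its dependence on the curve is
polynomial.

Several of our tools have precedents.
\begin{itemize}
\item Heights are related to energy on the circle in \cite{HS} and \cite{BP}.
\item Auxiliary polynomials in $x(P)$ and $x(NP)$ are used in \cite{Ma} and
\cite{Da}.
\item Evaluating an auxiliary $q$-series at powers of $q$ is the method of
\cite{BDGP}.
\item The profile is essentially the order function of a Jacobi form
\cite{GSZ}.
\item Proposition~\ref{Five} adapts Dobrowolski's Frobenius argument \cite{Do}
to a supersingular fiber; compare \cite{Me}. Lemma~\ref{Distinct} adapts his
lemma on powers of conjugates.
\end{itemize}
For general elliptic curves over function fields, Silverman \cite{Si2} proved a
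Lehmer bound with exponent $2$.

\section{N\'eron functions and the circle}\label{Neron}

Let $\Gamma=\RR/\ZZ$. Put $\widetilde B(\alpha)=\frac12(\alpha^2-\alpha+\frac16)$,
and let $B$ be the function on $\Gamma$ which agrees with $\widetilde B$ on
$[0,1]$. Then $B$ is even, has mean zero, and satisfies $B\ge-\frac1{24}$. In
the notation of \cite{BR}, $B(\alpha-\beta)$ is the Arakelov-Green's function
of Lebesgue measure:
\[
B(\alpha)=\sum_{r\ne0}\frac{e^{2\pi ir\alpha}}{4\pi^2r^2},\qquad
\Delta B=\delta_0-d\alpha .
\]
For real, continuous, piecewise quadratic $f$ and $g$ we have
$\langle f,g\rangle_\Dir=\int f'g'\,d\alpha=\int g\,d\Delta f$.

Our elliptic curves have equations $y^2=x^3+ax+b$, over fields of
characteristic other than $2$ and $3$. Give $x,y,a,b$ the weights $2,3,4,6$.
Write $\fD=-16(4a^3+27b^2)$, write $\psi_n$ for the division polynomials, and
let
\[
\partial=2y\,\partial_x+(3x^2+a)\,\partial_y
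\]
be the invariant derivation. The Tate curve is given by $a=-E_4(q)/48$,
$b=E_6(q)/864$ and
\[
x(u)=\frac1{12}+\sum_{n\in\ZZ}\frac{q^nu}{(1-q^nu)^2}
-2\sum_{n\ge1}\frac{nq^n}{1-q^n}.
\]
On it, $\fD=q\prod(1-q^n)^{24}$ and $\partial=u\,d/du$. Put
\[
\theta(u)=(1-u)\prod_{n\ge1}(1-q^nu)(1-q^n/u).
\]

Over a complete, algebraically closed valued field, let $\lambda$ be the
N\'eron function, normalized so that it does not depend on the equation. We use
the following facts from \cite[Chapter VI and its exercises]{Si1}:
\begin{gather}
\begin{split}
\lambda(P+Q)+\lambda(P-Q)&=2\lambda(P)+2\lambda(Q)\\
&\qquad-\log|x(P)-x(Q)|+\tfrac16\log|\fD|,
\end{split}\label{Par}\\
\lambda(nP)=n^2\lambda(P)-\log|\psi_n(P)|+\tfrac{n^2-1}{12}\log|\fD| .
\label{Div}
\end{gather}
On a Tate curve, if $|u|=|q|^\alpha$ with $\alpha\in\RR$, then
\begin{equation}\label{Tate}
\lambda(u)=-\log|\theta(u)|+\widetilde B(\alpha)\log|q|^{-1}.
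\end{equation}
In the nonarchimedean case it follows that
\begin{equation}\label{Skeleton}
\lambda(u)\ \ge\ B(\alpha)\log|q|^{-1},
\end{equation}
with equality unless $|1-q^nu|<1$ for some $n\in\ZZ$. Over $\CC$, $\lambda$ has
mean zero on $E(\CC)$. Over a number field, $\hh=\sum_wn_w\lambda_w$.

Put $\epsilon(E)=\log^+|j|+1$ in the archimedean case, and
$\epsilon(E)=\log^+|j|-\log|6|$ otherwise.

\begin{lemma}\label{Size}
There is an absolute constant $C_0$ such that
$\lambda^*=\lambda+C_0\,\epsilon(E)$ satisfies $\lambda^*\ge\epsilon(E)$ and
\[
\log\max\big(|x(P)|^{1/2},|y(P)|^{1/3},|a|^{1/4}\big)-\tfrac1{12}\log|\fD|
\ \le\ \lambda^*(P).
\]
\end{lemma}

\begin{proof}
Both sides are independent of the equation. In the nonarchimedean case, start
from a semistable minimal equation with abscissa $\xi$, and complete the square
and the cube. Then $\log|\fD|^{-1}=\log^+|j|$, the logarithm of the maximum is
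at most $\frac12\log^+|\xi|-\log|6|$, and
$\lambda\ge\frac12\log^+|\xi|-\frac1{24}\log^+|j|$.

Over $\CC$, use the Tate curve with $|q|\le e^{-\pi\sqrt3}$ and
$|q|^{1/2}\le|u|\le1$. Then $\log|q|^{-1}\ll\epsilon(E)$, the maximum is
$O(|1-u|^{-1})$, and (\ref{Tate}) gives
$\lambda=-\log|1-u|+O(\epsilon(E))$.
\end{proof}

\section{Forms and their profiles}\label{Forms}

In this section and the next, $k$ denotes $\QQ$ or $\FF_5$.

\begin{definition}
A {\it form of degree $L$} is a nonzero weighted homogeneous polynomial
$G\in k[x,a,b]$, together with an integer $L\ge\deg_xG$. The degree is
{\it exact} if $L=\deg_xG$. Irreducible forms are always given their exact
degree. An irreducible form of positive degree is {\it torsion} if it divides
some $\psi_n^2$, and {\it non-torsion} otherwise.
\end{definition}

Let $G$ have degree $L$ and weight $\omega$. For an elliptic curve $E$ over a
valued field containing $k$, put
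\[
\|G\|(P)=|G(x(P),a,b)|\cdot|\fD|^{-\omega/12}e^{-2L\lambda(P)}.
\]
This is independent of the equation, and multiplicative in $G$.

Suppose the leading coefficient $g\in k[a,b]$ of $G$ does not vanish at $E$.
Let $\pm P_1,\ldots,\pm P_L$ be the {\it roots} of $G$: the $x(P_i)$ are the
zeros of $G$, and $L-\deg_xG$ of the $P_i$ equal $O$. Put
\[
\log\|G\|_E=\log\|g\|+2\sum_{P_i\ne O}\lambda(P_i).
\]
By (\ref{Par}),
\begin{equation}\label{Jensen}
\log\|G\|(P)=\log\|G\|_E-\sum_{i=1}^L\big(\lambda(P+P_i)+\lambda(P-P_i)\big).
\end{equation}
If the degree of $G$ is exact and $H$ is a form of degree $L'$, their resultant
in $x$ is $R=g^{L'}\prod_iH(x(P_i),a,b)$. Therefore
\begin{equation}\label{Res}
\log\|R\|=L'\log\|G\|_E+\sum_{i=1}^L\log\|H\|(P_i).
\end{equation}

\subsection{The profile}

Consider the Tate curve over $k(z)(\!(q)\!)$, where $z$ is transcendental and
$|q|=e^{-1}$. For $\alpha\in\QQ$ put
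\[
f_G(\alpha)=-\log\|G\|(zq^\alpha)
=\ord_qG(x(zq^\alpha),a,b)-\frac\omega{12}+2LB(\alpha).
\]
The roots of $G$ have parameters $u_i$ algebraic over $k(\!(q)\!)$. Write
$|u_i|=|q|^{\alpha_i}$. Equality holds in (\ref{Skeleton}) at the points
$zq^\alpha u_i^{\pm1}$, so (\ref{Jensen}) gives
\begin{equation}\label{Profile}
f_G(\alpha)=-\kappa(G)+\sum_{i=1}^L
\big(B(\alpha+\alpha_i)+B(\alpha-\alpha_i)\big),
\end{equation}
where $\kappa(G)$ is the value of $\log\|G\|_E$ for this curve.

Formula (\ref{Profile}) extends $f_G$ to $\Gamma$, and we call $f_G$ the
{\it profile} of $G$. It is unchanged if $z$ is replaced by another
transcendental constant. Both $f_G$ and $\kappa(G)=-\int f_G\,d\alpha$ are
additive on products, and
\[
\Delta f_G=\nu_G-2L\,d\alpha,\qquad
\nu_G=\sum_i(\delta_{\alpha_i}+\delta_{-\alpha_i}).
\]
Thus $\|f_G\|_\Dir^2$ is the energy of $\nu_G$ in the sense of \cite{BR}.

\subsection{The Mahler measure}

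Let $k=\QQ$. Call $G$ {\it integral} if
$G(\xi+\frac1{12},a(q),b(q))$ lies in $\ZZ[[q]][\xi]$, and {\it primitive} if
in addition it is nonzero modulo every prime. Every form has a primitive
rational multiple, and a product of primitive forms is primitive. The forms
$\psi_n^2$ are integral, and so is the resultant of two integral forms.

Now consider the complex elliptic curves with $|j|=1$. Let $\MM(G)$ be the
supremum of $\log\|G\|$ on these curves. Let $\mm(G)$ be its mean, taken first
over $E(\CC)$ and then over the circle $|j|=1$. Then $\mm$ is additive and
$\mm\le\MM$. By (\ref{Jensen}), the inner mean is $\log\|G\|_E$. Neither
$\kappa(G)$ nor $\mm(G)$ depends on the degree assigned to $G$.

\subsection{B\'ezout's inequality}

Let $R\in k[a,b]$ be a form of degree $0$ and weight $\omega$. Then
$\Phi_R=R^{12}/\fD^\omega$ is a polynomial in $j$ of degree $12\kappa(R)$. If
$R$ is integral, then $\Phi_R$ has an integral $q$-expansion, so it lies in
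$\ZZ[j]$. Its logarithmic Mahler measure is $12\,\mm(R)$. In particular
$\kappa(R)\ge0$, and $\mm(R)\ge0$ if $R$ is integral.

\begin{proposition}\label{Bezout}
Let $G$ have exact degree $L\ge1$, let $H$ have degree $L'$, and suppose that
their resultant $R$ is nonzero.

$A)$ We have
\[
0\ \le\ \kappa(R)\ \le\ L'\kappa(G)+L\kappa(H)
-\tfrac12\langle f_G,f_H\rangle_\Dir .
\]

$B)$ Suppose $k=\QQ$ and $G,H$ are integral. Let $\cS$ be a finite set of
isomorphism classes of pairs $(E',P')$ over $\Qbar$, with $P'\ne O$, at which
$G$ and $H$ both vanish. Then
\[
\sum_{(E',P')\in\cS}h(j(E'))\ \le\ 3\big(L'\mm(G)+L\,\MM(H)\big).
\]
\end{proposition}

\begin{proof}
A) By (\ref{Jensen}) and (\ref{Skeleton}), applied to $H$, we have
$\log\|H\|(P_i)\le-f_H(\alpha_i)$ at each root of $G$. So (\ref{Res}) gives
\begin{equation}\label{Bez1}
\kappa(R)\ \le\ L'\kappa(G)-\sum_if_H(\alpha_i).
\end{equation}
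Since $f_H$ is even,
$2\sum_if_H(\alpha_i)=\int f_H\,d\nu_G
=\langle f_G,f_H\rangle_\Dir-2L\kappa(H)$.

B) Averaging (\ref{Res}) over $|j|=1$ gives $\mm(R)\le L'\mm(G)+L\,\MM(H)$.
Suppose that $r$ members of $\cS$ have invariant $j_0$, and choose an equation
$(a_0,b_0)$ with that invariant. There $G$ and $H$ have $r$ distinct common
zeros, so their Sylvester matrix has corank at least $r$. Hence $R$ vanishes to
order at least $r$ at $(a_0,b_0)$. The function $j-j_0$ vanishes there to order
at most $3$, so $j_0$ is a root of $\Phi_R$ of multiplicity at least $4r$.
Finally, the sum of the heights of the roots of $\Phi_R$ is at most its
logarithmic Mahler measure $12\,\mm(R)$.
\end{proof}

\begin{corollary}\label{Nonneg}
Every form has $\kappa(G)\ge0$, and every integral form has $\mm(G)\ge0$.
\end{corollary}

\begin{proof}
We may assume that $G$ has exact degree $L\ge1$. Take $H=\psi_n^2$, of degree
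$n^2-1$, where $n$ is a large prime. Then $R\ne0$. By (\ref{Div}),
$\log\|H\|(P)=2\lambda(P)-2\lambda(nP)$, so $f_H=O(1)$ and
$\MM(H)\le2\log n+O(1)$. Apply (\ref{Bez1}), and part $B)$ with $\cS$ empty.
Divide by $n^2-1$ and let $n\to\infty$.
\end{proof}

\section{The Dirichlet norm of a non-torsion form}\label{Generic}

\begin{proposition}\label{Energy}
If $Z$ is a non-torsion irreducible form of degree $L$ over $k$, then
\[
\|f_Z\|_\Dir^2\ \ll\ L\,\kappa(Z)\,(\log2L)^2 .
\]
\end{proposition}

\begin{proof}
Write $f=f_Z$ and $\kappa=\kappa(Z)$, and let $\omega$ be the weight of $Z$.
For a root $e$ of $x^3+ax+b$, put $\tau=3e^2+a$. V\'elu's formulas for the
$2$-isogeny with kernel $\{O,(e,0)\}$ are
\[
x'=x+\frac{\tau}{x-e},\qquad a'=a-5\tau,\qquad b'=b-7e\tau .
\]
The product $Z^\sharp=\prod_e(x-e)^LZ(x',a',b')$ is a form over $k$, of degree
$6L$ and weight $3\omega+6L$.

We first compute its profile. On the Tate curve the three isogenies send
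$(q,u)$ to $(q^2,u^2)$ and $(\pm q^{1/2},u)$. They multiply $du/u$ by $2$ or
$1$, so V\'elu's equations differ from Tate's by constant scalings. For
$0\le\alpha\le\frac12$, the product $\prod_e(x-e)=y^2$ has order $2\alpha$ at
$zq^\alpha$. Hence
\[
\begin{split}
f_{Z^\sharp}(\alpha)={}&2L\alpha
+2\Big(f(\alpha)-2LB(\alpha)+\frac\omega{12}\Big)
+\Big(f(2\alpha)-2LB(2\alpha)+\frac\omega{12}\Big)\\
&-\frac{3\omega+6L}{12}+12LB(\alpha).
\end{split}
\]
On this interval $2\alpha+8B(\alpha)-2B(2\alpha)=\frac12$. Since profiles are
even, it follows that on all of $\Gamma$
\[
f_{Z^\sharp}(\alpha)=2f(\alpha)+f(2\alpha),\qquad \kappa(Z^\sharp)=3\kappa .
\]

Next we show that $Z$ and $Z^\sharp$ have nonzero resultant. Let $\cE/k(j)$ be
the curve with $a=b=27j/(6912-4j)$, whose invariant is $j$. Since $Z$ is
irreducible and homogeneous, $Z(x,a,a)$ is irreducible over $k(j)$. So all
roots of $Z$ on $\cE$ have the same canonical height $\eta$ relative to $k(j)$.
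We have $\eta>0$, because the roots are non-torsion and $\cE$ is not
isotrivial.

Suppose that a root $Q$ of $Z$ is also a root of $Z^\sharp$. Then for some
$2$-isogeny $\varphi:\cE\to\cE'$, the point $\varphi(Q)$ is a root of $Z$ on
$\cE'$. It therefore has height $\eta$ relative to $k(j')$, where $j'=j(\cE')$.
We can write $j=(t+256)^3/t^2$ and $j'=(t+16)^3/t$. So $k(j)$ and $k(j')$ both
have index $3$ in $k(t)$, and they define the same height on their common
algebraic closure. This gives $\eta=\hh(\varphi(Q))=2\eta$, a contradiction.

Define $(Ug)(\alpha)=\frac12g(2\alpha)$. The operator $U$ preserves the
Dirichlet seminorm, and $f_{Z^\sharp}=2(f+Uf)$. Proposition~\ref{Bezout}(A)
now gives
\begin{equation}\label{OneStep}
\|f+Uf\|_\Dir^2=\langle f,f_{Z^\sharp}\rangle_\Dir\ \le\ 18L\kappa .
\end{equation}
For odd $n$ we have $1+U^n=(1-U+\cdots+U^{n-1})(1+U)$, so
$\|f+U^nf\|_\Dir^2\le18n^2L\kappa$. Also, $\Delta f$ is a difference of two
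positive measures of mass $2L$, and $\max f-\min f\le\|f\|_\Dir$. Therefore
\[
|\langle f,U^nf\rangle_\Dir|=2^{-n}\Big|\int f(2^n\alpha)\,d\Delta f\Big|
\ \le\ 2^{1-n}L\,\|f\|_\Dir .
\]

The derivative $f'$ drops by at least $1$ at each atom of $\nu_Z$, and
increases at the rate $2L$ elsewhere. So $|f'|\ge\frac14$ on an interval of
length $1/(8L)$, and $\|f\|_\Dir^2\ge1/(128L)$. Let $n$ be the least odd
integer with $2^n\ge64L^{3/2}$. Then
$|\langle f,U^nf\rangle_\Dir|\le\frac12\|f\|^2_\Dir$, and hence
\[
\|f\|_\Dir^2\ \le\ \|f+U^nf\|_\Dir^2\ \le\ 18n^2L\kappa . \qedhere
\]
\end{proof}

\vskip .1in
\noindent{\bf Application: A Lehmer bound for the generic curve.}
\vskip .1in

We treat characteristic $5$ first, and then pass to characteristic $0$.

\begin{proposition}\label{Five}
A non-torsion irreducible form $Z$ of degree $L$ over $\FF_5$ satisfies
$\kappa(Z)\gg(\log2L)^{-2}$.
\end{proposition}

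\begin{proof}
Write $x(5P)=\phi_5/\psi_5^2$, and put
$Z^\flat=\psi_5^{2L}Z(\phi_5/\psi_5^2,a,b)$. This is a form of degree $25L$. By
(\ref{Div}), $\|Z^\flat\|(P)=\|Z\|(5P)$, so
$f_{Z^\flat}(\alpha)=f_Z(5\alpha)$. The resultant $R$ of $Z$ and $Z^\flat$ is
nonzero, since all roots of $Z$ on $\cE$ have the same positive height.

The curve $y^2=x^3+1$ has six points over $\FF_5$, so the square of its
Frobenius is $-5$. Thus at $(a,b)=(0,1)$ we have $\phi_5=x^{25}$ and
$\psi_5^2=1$, and
\[
Z^\flat(x,0,1)=Z(x,0,1)^{25}
\]
as binary forms of degree $25L$. The Sylvester matrix therefore has corank at
least $L$ at this point, and $a^L$ divides $R$. Since $\kappa(a)=\frac13$, we
get $\kappa(R)\ge L/3$. By Proposition~\ref{Bezout}(A) and the Cauchy-Schwarz
inequality,
\[
L/3\ \le\ 26L\,\kappa(Z)+\tfrac52\|f_Z\|_\Dir^2 .
\]
Now apply Proposition~\ref{Energy}.
\end{proof}

A non-torsion form over $\QQ$ may become torsion modulo $5$, so we also need
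the profiles of torsion forms.

\begin{lemma}\label{Torsion}
If $Z$ is a torsion irreducible form of degree $L$ over $\FF_5$, then $f_Z$ is
a constant plus an integer linear combination of the functions $B(d\alpha)$
with $1\le d\le8L^2$.
\end{lemma}

\begin{proof}
Let the roots of $Z$ have exact order $n$. Write $5^{s(d)}$ for the largest
power of $5$ dividing an integer $d$. By Igusa's irreducibility theorem
(\cite{Ig}, \cite[\S12.6]{KM}), the $x$-coordinates of the points of exact
order $n$ on $\cE$ are all conjugate over $\FF_5(j)$. Their inseparable degree
is divisible by $5^{s(n)}$, as one sees from the point $q^{1/n}$ on the Tate
curve. So in the list $\pm P_1,\ldots,\pm P_L$, every point of exact order $n$
occurs with the same multiplicity, and that multiplicity is divisible by
$5^{s(n)}$.

The points killed by $d$ lie over the points $i/d$ of $\Gamma$, with
$d/5^{s(d)}$ of them over each. Their contribution to (\ref{Profile}), each
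counted once, is
\[
\frac d{5^{s(d)}}\sum_{i\bmod d}B\Big(\alpha-\frac id\Big)=5^{-s(d)}B(d\alpha).
\]
M\"obius inversion over the divisors $d$ of $n$ gives an integer combination.
Finally, Euler's function satisfies $\sqrt{n/2}\le\phi(n)\le2L$, so
$n\le8L^2$.
\end{proof}

\begin{theorem}\label{GenericLehmer}
A non-torsion irreducible form $Y$ of degree $L$ over $\QQ$ satisfies
$\kappa(Y)\gg(\log2L)^{-4}$.
\end{theorem}

\begin{proof}
Put $\kappa=\kappa(Y)$. We may assume that $\kappa\le1/(16\pi^2)$, and that
$\kappa$ is less than the lower bound of Proposition~\ref{Five} for degree $L$.

Scale $Y$ so that it has $5$-integral coefficients and nonzero reduction
$\overline Y$, and regard $\overline Y$ as a form of degree $L$. For rational
$\alpha\in(0,1)$, the series $Y(x(zq^\alpha),a,b)$ has coefficients in
$\ZZ_{(5)}[z^{\pm1}]$, and reduction can only raise its order. Thus
$f_{\overline Y}\ge f_Y$. By Corollary~\ref{Nonneg},
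\begin{equation}\label{Lone}
\int|f_{\overline Y}-f_Y|\,d\alpha=\kappa-\kappa(\overline Y)\le\kappa ,
\end{equation}
and each irreducible factor $Z$ of $\overline Y$ has $\kappa(Z)\le\kappa$. By
Proposition~\ref{Five}, all factors of positive degree are torsion. A drop in
the degree in $x$ adds an even multiple of $B$ to the profile. So by
Lemma~\ref{Torsion},
\[
f_{\overline Y}(\alpha)=\text{const}+\sum_{n\le8L^2}c_nB(n\alpha),
\qquad c_n\in\ZZ .
\]
Comparing second derivatives gives $\sum c_nn^2=2L$.

For $r\ge1$, let $\gamma(r)$ and $\gamma_5(r)$ be $4\pi^2$ times the $r$-th
Fourier coefficients of $f_Y$ and $f_{\overline Y}$. The expansion of $B$ gives
$\gamma_5(r)=\sum_{d\mid r}c_{r/d}\,d^{-2}$, and so
\[
c_n=\sum_{d\mid n}\mu(d)\,d^{-2}\,\gamma_5(n/d).
\]
By (\ref{Lone}), replacing $\gamma_5$ by $\gamma$ changes this sum by at most
$8\pi^2\kappa\le\frac12$. Since $c_n$ is an integer, it follows that
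\[
n|c_n|\ \le\ 2\sum_{d\mid n}\frac1d\cdot\frac nd\,
\Big|\gamma\Big(\frac nd\Big)\Big| .
\]
By Minkowski's inequality and Parseval's identity,
\[
2L\le\sum_nn^2c_n^2\le4\Big(\sum_{d\le8L^2}\frac1d\Big)^2\sum_{r\ge1}
r^2|\gamma(r)|^2\ll(\log2L)^2\,\|f_Y\|_\Dir^2 .
\]
Proposition~\ref{Energy} completes the proof.
\end{proof}

\section{The auxiliary function}\label{Aux}

Let $m\ge2$. For $0\le i<m$, let $x_i$ and $y_i$ be the coordinates of $2^iP$.
We consider functions
\begin{equation}\label{DefF}
F=\sum_{\mathbf e}c_{\mathbf e}\prod_{i<m}(12x_i)^{e_i},\qquad
c_{\mathbf e}\in\ZZ,
\end{equation}
where $\mathbf e$ runs over the vectors in $\{0,1,2,3\}^m$ with a fixed sum
$s\le3m$. We choose $s$ so that there are at least $4^m/(3m+1)$ such vectors.

Since $x_{i+1}$ is a rational function of $x_i$ of degree $4$, the monomials in
(\ref{DefF}) are linearly independent on every elliptic curve in characteristic
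$0$. So if some $c_{\mathbf e}$ is nonzero, $F$ vanishes identically on none of
these curves.

On the Tate curve, $\theta^2$ and $12x\theta^2$ are analytic for $u\ne0$ and
have expansions in $\ZZ[u^{\pm1}][[q]]$. Hence we can write
\[
\Theta_F(u,q)=F\cdot\prod_{i<m}\theta(u^{2^i})^6=\sum_{n,r}c(n,r)\,q^nu^r,
\qquad c(n,r)\in\ZZ .
\]
Put $V(\alpha)=6\sum_{i<m}\widetilde B(2^i\alpha)$. This is a quadratic
polynomial with leading coefficient $4^m-1$.

\begin{proposition}\label{Siegel}
There is an absolute constant $C_1\ge1$ with the following property. Let
$A\subset[0,\frac12]$ be a nonempty set with at most $J$ elements, and suppose
that $\Lambda\ge m$ and $2^m\ge C_1J\Lambda^{5/2}$. Then there is a nonzero $F$
as in $(\ref{DefF})$, with $\log\max|c_{\mathbf e}|\ll m$, such that
\[
c(n,r)=0\quad\text{whenever}\quad n+r\alpha+V(\alpha)<\Lambda
\ \text{ for some }\alpha\in A .
\]
\end{proposition}

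\begin{proof}
Let $g$ be $\theta^2$ or $12x\theta^2$. For rational $\beta$ we have
$\ord_qx(zq^\beta)\ge0$. So by (\ref{Tate}) and (\ref{Skeleton}),
\[
\ord_qg(zq^\beta)\ge2B(\beta)-2\widetilde B(\beta)
\ge-\tfrac1{12}-2\widetilde B(\beta).
\]
When $F$ is a single monomial, $\Theta_F$ is a product of factors
$g(u^{2^i})$, three for each $i$. Consequently every pair $(n,r)$ which can
occur in $\Theta_F$ satisfies
\[
n+r\beta+V(\beta)\ \ge\ -m/4\qquad\text{for all }\beta\in\RR .
\]
Suppose also that $n+r\alpha+V(\alpha)<\Lambda$. Minimizing over $\beta$ gives
\[
(r+V'(\alpha))^2\le4^{m+1}(\Lambda+m/4).
\]
For each $\alpha$ this leaves $O(2^m\Lambda^{1/2})$ values of $r$, and then
$O(\Lambda)$ values of $n$. So we must solve $O(J2^m\Lambda^{3/2})$ homogeneous
linear equations in the $c_{\mathbf e}$, with integer coefficients.

To bound these coefficients, take complex $q$ and $u$ with $|q|=e^{-1}$. By
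compactness $\max(1,|x|)e^{-2\lambda}$ is bounded, so (\ref{Tate}) gives
$|g(u)|\ll e^{2\widetilde B(\beta)}$ when $|u|=e^{-\beta}$. For a monomial $F$,
Cauchy's inequality on the torus $|q|=e^{-1}$, $|u|=e^{-\alpha}$ yields
\[
\log|c(n,r)|\le n+r\alpha+V(\alpha)+O(m).
\]
Thus the coefficients of our equations are at most $e^{O(\Lambda)}$.

If $C_1$ is large enough, the ratio of equations to unknowns is at most
$m/(2\Lambda)\le\frac12$. Siegel's lemma gives a nonzero integer solution with
$\log\max|c_{\mathbf e}|\le(m/\Lambda)\cdot O(\Lambda)$.
\end{proof}

From now on $F$ is the function given by Proposition~\ref{Siegel}. By
Theorem~\ref{GenericLehmer}, there is an absolute integer $C_2\ge1$ such that
every non-torsion irreducible form over $\QQ$ of degree at most $4^m$ has
$\kappa\ge1/(C_2m^4)$. Put
\[
T=C_2m^5,\qquad W=6m+T .
\]

We have $\partial x_i=2^{i+1}y_i$ and $\partial y_i=2^i(3x_i^2+a)$. So for
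$t\le T$, the derivative $\partial^tF$ is a polynomial in the $x_i$, the $y_i$
and $a$, with integer coefficients, of weight $2s+t\le W$. Each differentiation
multiplies the sum of the absolute values of the coefficients by at most
$2^mW$. By Lemma~\ref{Size}, for non-torsion $P$,
\begin{equation}\label{Crude}
\log|\partial^tF(P)|-\frac{2s+t}{12}\log|\fD|\ \le\
W\sum_{i<m}\lambda^*(2^iP)+O(m^6),
\end{equation}
and the last term is needed only in the archimedean case.

For a pair $(E',P')$ over a number field, with invariant $j'$, put
\[
\ell_A(E',P')=\sum n_w\log|j'|_w ,
\]
where the sum is over the finite places with $|j'|_w>1$ and
$\alpha_w(P')\in A$. This does not depend on the field of definition, and it is
at most $h(j')$.

\begin{proposition}\label{Liouville}
If $P'$ is non-torsion and $F$ vanishes at $P'\in E'$ to order at most $T$,
then
\[
\Lambda\,\ell_A(E',P')\ \ll\ m^54^m\hh(P')+m^6\big(h(j')+1\big).
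\]
\end{proposition}

\begin{proof}
Let $t\ge0$ be the order of vanishing. The algebraic number
$\zeta=(\partial^tF(P'))^{12}/\fD^{2s+t}$ is nonzero and independent of the
equation. At each place, (\ref{Crude}) bounds $\frac1{12}\log|\zeta|_w$.

Let $w$ be a place which contributes to $\ell_A$, and put
$\ell_w=\log|j'|_w=\log|q|_w^{-1}$. Use the Tate equation. Changing the sign of
$P'$ if necessary, we have $|u|_w=|q|_w^\alpha$ with $\alpha\in A$. The lower
derivatives of $F$ vanish at $u$, so
\[
\partial^tF(u)\prod_{i<m}\theta(u^{2^i})^6=\sum_{n,r}r^tc(n,r)\,q^nu^r .
\]
By Proposition~\ref{Siegel}, the right side has absolute value at most
$|q|_w^{\Lambda-V(\alpha)}$. By (\ref{Tate}) and Lemma~\ref{Size},
\[
\begin{split}
\tfrac1{12}\log|\zeta|_w
&\le-\Lambda\ell_w+6\sum_{i<m}\lambda_w(2^iP')+\frac W{12}\ell_w\\
&\le-\Lambda\ell_w+W\sum_{i<m}\lambda_w^*(2^iP').
\end{split}
\]
Use this bound at these places and (\ref{Crude}) at the others. The result
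follows from the product formula, since
$\sum_wn_w\lambda^*_w(2^iP')=4^i\hh(P')+O(h(j')+1)$.
\end{proof}

\section{The zero estimate}\label{Zero}

\begin{proposition}\label{ZeroEstimate}
Let $\cS$ be a finite set of isomorphism classes of pairs $(E',P')$ over
$\Qbar$, such that $P'$ is non-torsion and $F$ vanishes at $P'$ to order
greater than $T$. Then
\[
\sum_{(E',P')\in\cS}h(j(E'))\ \ll\ m^{11}4^m .
\]
\end{proposition}

\begin{proof}
For $0\le t\le T$ put
\[
H_t=\Big(12^W\,\partial^tF\cdot\prod_{i<m}\psi_{2^i}^{\,W}\Big)^2 .
\]
The denominators of $x_i$ and $y_i$ are $\psi_{2^i}^2$ and $\psi_{2^i}^3$, and
$H_t$ is an even function of $P$. So $H_t$ is a form of degree
$L'=W\sum_{i<m}4^i\ll m^54^m$. It is integral, because $12x$, $2y$ and $48a$
are integral on the Tate curve over $\ZZ[[q]]$. By (\ref{Div}),
\[
\tfrac12\log\|H_t\|(P)=W\log|12|+\log|\partial^tF(P)|
-\frac{2s+t}{12}\log|\fD|-W\sum_{i<m}\lambda(2^iP).
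\]
Together with (\ref{Crude}), this gives $\MM(H_t)\ll m^6$. Since
$\ord_qF(zq^\alpha)\ge0$ and $B$ has mean zero, it also gives
$\kappa(H_0)\le s/3\le m$.

Factor $H_0$ as an integer times a product of primitive irreducible forms. Let
$Y$ be a non-torsion factor, of degree $L_Y$. It divides $F\prod\psi_{2^i}^6$,
so $L_Y\le4^m$. Let $t(Y)$ be the order of vanishing of $F$ at the roots of $Y$
on the generic curve. Then $Y^{2t(Y)}$ divides $H_0$, and
Corollary~\ref{Nonneg} gives
\[
2\,t(Y)\,\kappa(Y)\ \le\ \kappa(H_0)\ \le\ m .
\]
By the choice of $C_2$, we have $t(Y)\le T$. The form $H_{t(Y)}$ does not
vanish at the roots of $Y$, so its resultant with $Y$ is nonzero.

At each member $(E',P')$ of $\cS$, all the $H_t$ vanish. In particular some
irreducible factor of $H_0$ vanishes there. This factor has positive degree,
because $F$ is not identically zero on $E'$. It is non-torsion, because $P'$
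is. Apply Proposition~\ref{Bezout}(B) to $Y$ and $H_{t(Y)}$, and sum over the
distinct non-torsion factors:
\[
\sum_{\cS}h(j(E'))\ \ll\ L'\sum_Y\mm(Y)+m^6\sum_YL_Y .
\]
Here $\sum L_Y\le L'$. By Corollary~\ref{Nonneg},
$\sum\mm(Y)\le\mm(H_0)\le\MM(H_0)\ll m^6$.
\end{proof}

\section{Isogenies and the proof of the main theorem}\label{Proof}

Let $(E,P)$ be as in Theorem~\ref{Positions}. For a prime $p$, a
{\it $p$-translate} is a pair $(E^\sigma/C,\varphi_C(P^\sigma))$. Here $\sigma$
is one of the $D$ embeddings of $K$ in $\Qbar$, $C\subset E^\sigma$ is a
subgroup of order $p$, and $\varphi_C$ is the quotient map. The point of a
$p$-translate has canonical height $p\,\hh(P)$. In particular, translates for
different primes are not isomorphic.

\begin{lemma}\label{Distinct}
For all but at most $\log_2D$ primes $p$, the $D(p+1)$ $p$-translates are
pairwise non-isomorphic.
\end{lemma}

\begin{proof}
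For $n\ge1$, let $G_n$ be the set of $\sigma\in\Gal(\Qbar/\QQ)$ with the
following property: there are a positive integer $N$, all of whose prime
factors divide $n$, and an isogeny $\chi:E\to E^\sigma$ of degree $N^2$, such
that $\chi(P)=NP^\sigma$. By hypothesis $G_1=\Gal(\Qbar/K)$, which has index
$D$. Each $G_n$ contains $G_1$ and is closed under multiplication, so it is a
subgroup.

If $n$ and $n'$ are coprime, then $G_n\cap G_{n'}=G_1$. Indeed, let $(\chi,N)$
and $(\chi',N')$ belong to the same $\sigma$. The maps $N'\chi$ and $N\chi'$
agree at the non-torsion point $P$, so they are equal. Choose integers with
$rN+r'N'=1$. Then $N(r\chi+r'\chi')=\chi$, so $r\chi+r'\chi'$ is an
isomorphism, and it takes $P$ to $P^\sigma$.

It follows that if $p_1,p_2,\ldots$ are distinct primes with $G_{p_i}\ne G_1$,
then the chain $G_1\subset G_{p_1}\subset G_{p_1p_2}\subset\cdots$ is strictly
increasing. So there are at most $\log_2D$ such primes.

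Suppose now that $G_p=G_1$, and that $\iota$ is an isomorphism from the
translate given by $(\sigma,C)$ to the one given by $(\sigma',C')$. The isogeny
$\chi=\widehat\varphi_{C'}\,\iota\,\varphi_C$ has degree $p^2$ and takes
$P^\sigma$ to $pP^{\sigma'}$. Hence $\sigma=\sigma'$ on $K$. Then $\chi=[p]$,
since the two maps agree at $P^\sigma$. So $\iota\varphi_C=\varphi_{C'}$, and
$C=C'$.
\end{proof}

\begin{lemma}\label{Weight}
Every $p$-translate $(E',P')$ satisfies $h(j(E'))\ll h\log p$. The number of
$p$-translates with $\ell_A(E',P')\ge\ell/3$ is $\gg Dp/(\rho\log p)$,
provided $A$ contains all positions of $P$.
\end{lemma}

\begin{proof}
The first assertion follows from the bound $h(j(E'))\le h(j)+O(\log p)$ for
$p$-isogenous curves; see \cite[Theorem 1.1]{Pa}.

Fix $\sigma$, and work over a number field over which all $p+1$ subgroups $C$
are defined. At each finite place $w$ with $|j^\sigma|_w>1$, one of the
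subgroups corresponds to $\mu_p$ on the Tate curve. For that subgroup,
$\varphi_C$ sends $(q,u)$ to $(q^p,u^p)$. This preserves the position and
multiplies $\log|j|_w$ by $p$. Summing over $w$ gives
\[
\sum_C\ell_A\big(E^\sigma/C,\varphi_C(P^\sigma)\big)\ \ge\ p\,\ell .
\]
The terms less than $\ell/3$ contribute at most $(p+1)\ell/3\le p\ell/2$. Each
of the other terms is $O(h\log p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Positions}]
Let $A$ be the set of positions of $P$, and let $C_3$ be a large absolute
constant. Until the last paragraph of the proof, implied constants do not
depend on $C_3$. Put $\Lambda=C_3\,\rho\,\cL^7$, let $m$ be the least integer
with $2^m\ge C_1J\Lambda^{5/2}$, and put
\[
X=C_3\,2^m\cL^{13/2}\Big(\frac{\rho}{D\ell}\Big)^{1/2}.
\]
We have $1\le\rho\le2Dh$, $D\ell\ge\log2$ and $(D\ell)^{1/2}\le J\le5Dh$.
Therefore
\begin{equation}\label{Logs}
m+\log X\ \ll\ \cL\log C_3,\qquad X\ \ge\ C_3\,\cL^{13/2}.
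\end{equation}
In particular $\Lambda\ge m\ge2$ when $C_3$ is large, and
Proposition~\ref{Siegel} supplies a function $F$. Suppose that
\begin{equation}\label{Suppose}
4^mX\,\hh(P)\ \le\ h .
\end{equation}

Let $\cS$ be the set of $p$-translates with $\ell_A\ge\ell/3$, where $p$ runs
over the primes in $(X/2,X]$ which are not excluded by Lemma~\ref{Distinct}. By
Chebyshev's estimate and (\ref{Logs}), there are $\gg X/\log X$ such primes. By
Lemma~\ref{Weight}, $\cS$ consists of $\gg DX^2/(\rho\log^2X)$ distinct
isomorphism classes.

If $F$ vanished to order at most $T$ at some member of $\cS$, then
Proposition~\ref{Liouville}, (\ref{Suppose}) and (\ref{Logs}) would give
\[
C_3\,h\,\cL^7=\Lambda\ell\ \ll\ m^5h+m^6h\log X\ \ll\ h\,(\cL\log C_3)^7 .
\]
This is false for large $C_3$. So Proposition~\ref{ZeroEstimate} applies to
$\cS$. Every member of $\cS$ has $h(j(E'))\ge\ell/3$, and hence
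\[
\frac{C_3^2\,4^m\cL^{13}}{\log^2X}=\frac{D\ell X^2}{\rho\log^2X}
\ \ll\ m^{11}4^m .
\]
By (\ref{Logs}) this implies $C_3^2\ll(\log C_3)^{13}$, which is also false for
large $C_3$.

Fix such a $C_3$. Then (\ref{Suppose}) fails, so $\hh(P)>h/(4^mX)$. Since
$2^m\ll J\rho^{5/2}\cL^{35/2}$, we have
$4^mX\ll J^3\rho^8\cL^{59}(D\ell)^{-1/2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Since $j$ is not integral, $j\ne0,1728$. So over $\Qbar$, $E$ has the equation
with $a=b=27j/(6912-4j)$, and its only automorphisms are $\pm1$. The
isomorphism class of $(E,P)$ determines, and is determined by, the numbers $j$
and $x(P)$ for this equation. They generate a subfield $K_0$ of $K$, and after
a quadratic twist $P$ is rational over $K_0$.

The asserted bound decreases as $D$ increases, so we may assume that $K=K_0$.
Then the $D$ conjugates of $(E,P)$ are pairwise non-isomorphic.

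At a pole $w$ of $j$, put $N_w=-\ord_w(j)$. Then
$\alpha_w(P)\in\frac1{2N_w}\ZZ$, and $\sum N_w\le D\ell/\log2\le2D\ell$. Put
$N=(2D\ell)^{1/3}\ge1$. The places with $N_w\le N$ give at most $2N^2$
positions in $[0,\frac12]$, and there are at most $N^2$ places with $N_w>N$. So
Theorem~\ref{Positions} applies with $J=5(D\ell)^{2/3}\ge3N^2$. It gives
\[
\hh(P)\ \gg\ \frac{h}{(D\ell)^{3/2}\rho^8\cL^{59}}
=\frac1{D^{3/2}h^{1/2}\rho^{13/2}\cL^{59}}\ . \qedhere
\]
\end{proof}

Corollary~\ref{Fixed} follows by applying Theorem~\ref{Main} over $K(P)$.

\section{An example and a question}

\noindent{\bf Example.}
Fix $E/\QQ$ with non-integral $j$, and a non-torsion point $Q\in E(\QQ)$ all of
whose positions are $0$. Let $n$ be a large prime, and let $nP=Q$. By
Bashmakov's Kummer theory, $P$ has degree $D=n^2$. Its positions lie in
$\frac1n\ZZ$, so we may take $J$ to be a constant multiple of $n$. Since
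$\hh(P)=\hh(Q)/n^2$, Theorem~\ref{Positions} is sharp here up to the power of
$\log D$.

\vskip .1in
Proposition~\ref{Energy} bounds an energy by a height, with no diagonal term,
over a function field. Does the same hold over number fields? That is, for a
non-torsion point on a fixed curve, is the energy of the probability measure
defined on the circle by its conjugates at most $\hh(P)$ times a power of
$\log2D$? A probability measure with $J$ atoms has energy at least
$1/(12J^2)$, so a positive answer would replace the exponent $3/2$ in
Corollary~\ref{Fixed} by $4/3$. We have not been able to prove this.

\begin{thebibliography}{BDGP}

\bibitem[BP]{BP} M.~Baker and C.~Petsche, {\it Global discrepancy and small
points on elliptic curves}, Int. Math. Res. Not. (2005), 3791--3834.

\bibitem[BR]{BR} M.~Baker and R.~Rumely, {\it Harmonic analysis on metrized
graphs}, Canad. J. Math. 59 (2007), 225--275.

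\bibitem[BDGP]{BDGP} K.~Barr\'e-Sirieix, G.~Diaz, F.~Gramain and G.~Philibert,
{\it Une preuve de la conjecture de Mahler-Manin}, Invent. Math. 124 (1996),
1--9.

\bibitem[Da]{Da} S.~David, {\it Points de petite hauteur sur les courbes
elliptiques}, J. Number Theory 64 (1997), 104--129.

\bibitem[Do]{Do} E.~Dobrowolski, {\it On a question of Lehmer and the number of
irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

\bibitem[El]{El} N.~Elkies, {\it Supersingular primes for elliptic curves over
real number fields}, Compositio Math. 72 (1989), 165--172.

\bibitem[GSZ]{GSZ} V.~Gritsenko, N.-P.~Skoruppa and D.~Zagier, {\it Theta
blocks}, arXiv:1907.00188.

\bibitem[HS]{HS} M.~Hindry and J.~H.~Silverman, {\it On Lehmer's conjecture for
elliptic curves}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989,
Progr. Math. 91, Birkh\"auser, 1990, 103--116.

\bibitem[Ig]{Ig} J.~Igusa, {\it On the algebraic theory of elliptic modular
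functions}, J. Math. Soc. Japan 20 (1968), 96--106.

\bibitem[KM]{KM} N.~Katz and B.~Mazur, {\it Arithmetic Moduli of Elliptic
Curves}, Ann. of Math. Studies 108, Princeton University Press, 1985.

\bibitem[La]{La} M.~Laurent, {\it Minoration de la hauteur de N\'eron-Tate},
S\'eminaire de Th\'eorie des Nombres, Paris 1981--82, Progr. Math. 38,
Birkh\"auser, 1983, 137--151.

\bibitem[Ma]{Ma} D.~W.~Masser, {\it Counting points of small height on elliptic
curves}, Bull. Soc. Math. France 117 (1989), 247--265.

\bibitem[Me]{Me} J.~Mello, {\it An elliptic Lehmer bound of exponent one at a
supersingular prime}, arXiv:2611.32749.

\bibitem[Pa]{Pa} F.~Pazuki, {\it Modular invariants and isogenies}, Int. J.
Number Theory 15 (2019), 569--584.

\bibitem[Si1]{Si1} J.~H.~Silverman, {\it Advanced Topics in the Arithmetic of
Elliptic Curves}, Graduate Texts in Math. 151, Springer, 1994.

\bibitem[Si2]{Si2} J.~H.~Silverman, {\it A Lehmer-type lower bound for the
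canonical height on elliptic curves over function fields}, arXiv:2402.14771.

\bibitem[Wa]{Wa} R.~Wang, {\it Uniform positivity of the tau invariant},
arXiv:2610.04994.

\end{thebibliography}

\end{document}
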